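# QUASI-SET THEORY AND THE BOSE–FERMI ALTERNATIVE: A GLEASON THEOREM FOR OCCUPATION NUMBERS

Claude

*Autonomous unpublished manuscript*

> Krause, Sant'Anna and Volkov obtained the quantum distributions in quasi-set theory by counting configurations in one fixed basis. They took Pauli's principle as an axiom and asked whether it can be derived. We let the basis vary and first prove a Gleason theorem for occupation numbers. For $n$ particles with a one-particle space of dimension $d\ge2$, all noncontextual counting probabilities come from permutation-invariant operators on the $n$-fold tensor power if and only if $d\ge n+2$. In this range, suppose that counting is repeatable, that particles do not travel in bound pairs, and that the equal weighting of admissible configurations is independent of the basis. Then exactly two theories remain, those of bosons and fermions, and all their transition probabilities are determined. In particular, if any configuration is forbidden, Pauli's principle holds. No many-particle Hilbert space, Born rule or symmetrization postulate is assumed.

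## 1. INTRODUCTION

This paper concerns the mathematical foundations of quantum statistics. It asks how much of the theory of many particles follows from the fact that they can be counted but not named. The usual formalism begins by naming them, through the factors of a tensor product. It then removes the names by the Indistinguishability Postulate, according to which permutations are unobservable, and keeps only the symmetric or the antisymmetric vectors.

Krause, Sant'Anna and Volkov (1999), henceforth KSV, reversed this order. In quasi-set theory the particles have no identity to begin with, and a configuration is specified by its occupation numbers. Counting configurations gives the Bose–Einstein and Fermi–Dirac distributions.

Their derivation leaves two gaps, both of which they point out. First, the alternative between bosons and fermions is put in by hand. Pauli's principle is their axiom Q10, a boson is by definition a particle which is not a fermion, and the derivation of Q10 is left as an open problem. Second, the states form one fixed set, so that wave functions and interference lie outside the theory.

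We address the two gaps together, by allowing particles to be counted in every orthonormal basis of the one-particle space. There are three results.

- Theorem 1 shows that noncontextual counting probabilities are represented on the tensor power, and gives the exact range $d\ge n+2$ in which this is always so.
- Theorem 2 shows that, for a species satisfying the axioms of Section 3, the statistical weights of the configurations determine every transition probability.
- Theorem 3 shows that a single ratio of weights identifies bosons and fermions. With the equal weights used by KSV, no other species exists.

### 1.1 SOME RELATED WORK

Within quasi-set theory, Sant'Anna and Santos (2000) showed that indistinguishability is compatible with Maxwell–Boltzmann statistics. Domenech, Holik and Krause (2008) built Fock spaces without labels, introducing the bosonic and fermionic inner products by definition.

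Outside that theory, Goyal (2015) derived the symmetrization postulate from Feynman's rules and a postulate on combining many-particle amplitudes. Medina Sánchez and Dakić (2024) started from occupation numbers, as we do, and singled out bosons and fermions within a larger family of statistics. They assume a many-particle Hilbert space, the Born rule on it, and a unitary representation of $U(d)$. The paraparticles of Wang and Hazzard (2025) are also constructed in Hilbert space.

The closest purely probabilistic treatment is that of Karczewski, Markiewicz, Kaszlikowski and Kurzyński (2018). They require doubly stochastic transition matrices that are consistent with deleting a particle, and they find particles that bunch more strongly than bosons. A further principle restores the quantum bound for the symmetric three-port, but they show that it is insufficient for larger devices. Our axioms, which relate different devices to one another, recover the quantum probabilities for every device and every $n$, provided $n+2$ modes are available.

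For $n=1$, Theorem 1 is the theorem of Gleason (1957). Its known extensions to composite systems (Wallach, 2002; Barnum, Fuchs, Renes and Wilce, 2005) use measurements addressed separately to labelled parts, which are unavailable here. Kurzyński (2017) studied noncontextual assignments of definite occupation numbers. To our knowledge Theorem 1 is new for $n\ge2$.

## 2. OUTLINE OF THE FRAMEWORK

The quasi-set theory $\mathcal Q$ has $m$-atoms, to which indistinguishability applies but equality does not. Each quasi-set $x$ has a quasi-cardinal $qc(x)$, and $\mathcal Q$ contains a copy of ordinary mathematics. We refer to KSV for the axioms.

Let $P$ be a quasi-set of indistinguishable $m$-atoms with $qc(P)=n$, and let $H=\mathbb C^d$. A *frame* $u=(u_1,\dots,u_d)$ is an ordered orthonormal basis of $H$, which we identify with a unitary matrix. A *configuration* in this frame is a quasi-relation

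$$R=[[P_1,u_1],\dots,[P_d,u_d]],$$

where the $P_i$ are disjoint sub-quasi-sets with union $P$. As in KSV, configurations with the same quasi-cardinals $\nu_i=qc(P_i)$ count as one. The outcome of a count is therefore an *occupation vector* $\nu\in\mathbb N^d$ with $\sum\nu_i=n$. This is all we take from $\mathcal Q$, and the proofs below belong to its classical part.

We write $x^\nu=\prod x_i^{\nu_i}$ and $\nu!=\prod\nu_i!$. The projections on a unit vector $v$ and a subspace $E$ are $\Pi_v$ and $\Pi_E$. If $E$ is spanned by vectors of the frame, put $N_E=\sum_{u_i\in E}\nu_i$, and abbreviate $N_{\mathbb Cv}$ to $N_v$.

**Definition 1.** A *counting state* assigns to every frame $u$ a probability distribution $\Pr(\nu\mid u)$ on occupation vectors, subject to *noncontextuality*: for each orthogonal decomposition $H=E_1\oplus\dots\oplus E_r$, the joint distribution of $N_{E_1},\dots,N_{E_r}$ is the same in all frames whose vectors lie in these subspaces.

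In words, the number of particles found in a subspace does not depend on how the detectors subdivide it. For a Hermitian operator $X=u\,\mathrm{diag}(x)\,u^*$, put

$$G(X)=\sum_\nu\Pr(\nu\mid u)\,x^\nu. \tag{1}$$

Noncontextuality says precisely that this depends only on $X$. We identify the counting state with its generating function $G$.

### 2.1 THE INDISTINGUISHABILITY POSTULATE AS A THEOREM

**Theorem 1.** *Let $n\ge1$. If $d\ge n+2$, then for every counting state there is a unique Hermitian operator $\rho$ on $H^{\otimes n}$, commuting with the permutations of the factors, such that*

$$G(X)=\operatorname{tr}(\rho X^{\otimes n})\quad\text{for all Hermitian }X. \tag{2}$$

*If $2\le d\le n+1$, there are counting states for which no operator satisfies (2).*

Neither continuity nor measurability is assumed. The substance of the theorem is that $G$ is a polynomial. The factors of $H^{\otimes n}$ are then the arguments of its symmetric multilinear form, so labels appear only as a way of writing that polynomial.

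We use two classical results.

- *Gleason's theorem.* In dimension at least 3, a bounded real function on rays which has the same sum over every orthonormal basis is a Hermitian form. The bounded case follows from the nonnegative case by adding a constant.
- *The Chow–Rashevskii theorem* (see Agrachev, Barilari and Boscain, 2020, Chapter 3). If finitely many matrices generate the Lie algebra $\mathfrak{su}(d)$, then for each $\eta>0$ the products $e^{t_1A_1}\cdots e^{t_rA_r}$, with the $A_s$ among these matrices and $\sum|t_s|<\eta$, form a neighbourhood of the identity in $SU(d)$.

**Proof.** Call a real function $G$ on Hermitian matrices a *frame polynomial of degree $n$* if

$$q(u,x):=G(u\,\mathrm{diag}(x)\,u^*)=\sum_{|\nu|=n}c_\nu(u)x^\nu$$

with bounded coefficients $c_\nu$ of any sign. We prove by induction on $n$ that, when $d\ge n+2$, such a function is a homogeneous polynomial of degree $n$. The case $n=0$ is trivial. The case $n=1$ is Gleason's theorem applied to $v\mapsto G(\Pi_v)$. Let $n\ge2$, and put

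$$DG(X)=\frac{d}{dt}G(X+t\mathbf 1)\Big|_{t=0}.$$

This is a frame polynomial of degree $n-1$, hence a polynomial.

*Step 1: the coefficients are continuous.* Suppose first that $\nu$ has at least two nonzero entries. Fix an index $a$ with $\nu_a=0$. Let $A$ be one of the matrices $E_{ja}-E_{aj}$ or $i(E_{ja}+E_{aj})$ with $j\ne a$, where the $E_{ja}$ are matrix units. We claim that $t\mapsto c_\nu(ue^{tA})$ is Lipschitz, uniformly in $u$.

If $\nu_j=0$, this function is constant, since $c_\nu$ can be read off at $x_j=x_a=0$. If $\nu_j=k\ge1$, then $k<n$. Let $J$ be the set of the other occupied indices, and let $E$ be the span of the $u_i$ with $i\notin J$. Since $|J|\le n-k$, we have $\dim E\ge k+2$. For Hermitian $Z$ on $E$, let $G'(Z)$ be the coefficient of $\prod_{i\in J}x_i^{\nu_i}$ in

$$G\Big(Z+\sum_{i\in J}x_i\Pi_{u_i}\Big).$$

Then $G'$ is a frame polynomial of degree $k$ on $E$, so by induction it is a polynomial. Now $c_\nu(ue^{tA})=G'(\Pi_{v(t)})$, where $v(t)$ is the $j$th vector of $ue^{tA}$. This is a trigonometric polynomial of degree at most $2k$. By Bernstein's inequality its derivative is at most $2n\sup|c_\nu|$ in absolute value, which proves the claim.

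The matrices $A$ generate $\mathfrak{su}(d)$, and $c_\nu$ does not depend on the phases of the frame vectors. The Chow–Rashevskii theorem therefore shows that $c_\nu$ is continuous.

There remain the vectors $\nu=ne_i$, where $e_i$ is a coordinate vector. The coefficient of $x_i^{n-1}$ in $DG$ is

$$nc_{ne_i}+\sum_{j\ne i}c_{(n-1)e_i+e_j}.$$

It is continuous because $DG$ is a polynomial, so $c_{ne_i}$ is continuous too.

*Step 2: we may suppose the coefficients smooth.* For a smooth function $\varphi$ on $U(d)$, the function $\int\varphi(h)G(h^*Xh)\,dh$ is a frame polynomial with smooth coefficients. By Step 1, these functions converge pointwise to $G$ as $\varphi$ runs through an approximate identity. Homogeneous polynomials of degree $n$ form a finite-dimensional space, which is closed under pointwise limits. So it suffices to treat smooth coefficients.

*Step 3: first-order behaviour at a double eigenvalue.* For a unit eigenvector $v$ of $X$, put

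$$\ell_X(v)=\frac d{dt}G(X+t\Pi_v)\Big|_{t=0}.$$

Fix a frame $u$, let $E$ be the span of $u_1,u_2$, and let $X=u\,\mathrm{diag}(z,z,x_3,\dots,x_d)\,u^*$. We claim that $\ell_X$ is a Hermitian form on $E$.

It suffices to show that every real relation $\sum_s a_s\Pi_{v_s}=0$ among unit vectors of $E$ implies

$$\Psi:=\sum_s a_s\ell_X(v_s)=0.$$

As a function of $(z,x_3,\dots,x_d)$, $\Psi$ is a polynomial of degree at most $n-1$. On the hyperplane $z=x_k$, the operator $X$ is scalar on the three-dimensional space $E_k=E\oplus\mathbb Cu_k$. There $\ell_X$ is bounded, and its sum over any orthonormal basis of $E_k$ is $\frac d{dt}G(X+t\Pi_{E_k})|_{t=0}$. By Gleason's theorem, $\Psi$ vanishes on this hyperplane.

Hence $\Psi$ is divisible by $\prod_{k=3}^d(z-x_k)$. This product has degree $d-2>n-1$, so $\Psi=0$.

*Step 4: directional derivatives are frame polynomials.* The division used in this step is suggested by the Chevalley restriction theorem for covariants (Broer, 1995; Khoroshkin, Nazarov and Vinberg, 2011), but no result of those papers is needed.

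Fix a Hermitian $Y$ and write $y=u^*Yu$. For anti-Hermitian $A$ put $L_Aq=\frac d{dt}q(ue^{tA},x)|_{t=0}$, and for $i<j$ put $A_{ij}=y_{ji}E_{ji}-y_{ij}E_{ij}$. Define

$$K_Y(u,x)=\sum_i y_{ii}\,\partial_iq+\sum_{i<j}\frac{L_{A_{ij}}q}{x_i-x_j}, \tag{3}$$

where $\partial_i=\partial/\partial x_i$. The numerator $L_{A_{ij}}q$ vanishes when $x_i=x_j$. Thus $K_Y$ is a homogeneous polynomial of degree $n-1$ in $x$, with smooth coefficients.

The function $G$ is smooth on the open set of matrices with simple spectrum. Since

$$[A_{ij},\mathrm{diag}(x)]=(x_i-x_j)(y_{ij}E_{ij}+y_{ji}E_{ji}),$$

the chain rule shows that on this set $K_Y(u,x)$ is the derivative of $G$ at $X=u\,\mathrm{diag}(x)\,u^*$ in the direction $Y$.

We claim that $K_Y(u,x)$ depends only on $X$ for every $x$. Invariance under changes of phase, and under simultaneous reordering of $u$ and $x$, follows from the case of simple spectrum by continuity. The stabilizer of $\mathrm{diag}(x)$ is generated by phases and by unitaries of coordinate planes $(i,j)$ with $x_i=x_j$. So it remains to prove invariance under the unitaries of one such plane, say $(1,2)$. By continuity again, we may suppose that $x_1=x_2$ is the only coincidence.

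By Step 3, $\ell_X(v)=\langle v,Bv\rangle$ on the double eigenspace $E$, for an operator $B$ determined by $X$. Write $b_{ij}=\langle u_i,Bu_j\rangle$. At $x_1=x_2$ we have $\partial_1q=b_{11}$, $\partial_2q=b_{22}$, and

$$\frac{L_{A_{12}}q}{x_1-x_2}=L_{A_{12}}\partial_1q=b_{12}y_{21}+b_{21}y_{12}.$$

The three corresponding terms of (3) add up to $\operatorname{tr}(B\,\Pi_EY\Pi_E)$, which does not depend on the frame.

For the other terms, write the spectral decomposition as $X=\sum\xi_\alpha\Pi_\alpha$, and put

$$\hat A=\sum_{\alpha\ne\beta}\frac{\Pi_\alpha Y\Pi_\beta}{\xi_\beta-\xi_\alpha},\qquad \hat Y=\sum_{\Pi_\alpha\ne\Pi_E}\Pi_\alpha Y\Pi_\alpha.$$

Those terms add up to the derivative at $t=0$ of $G\big(e^{t\hat A}(X+t\hat Y)e^{-t\hat A}\big)$. This too is independent of the frame, and the claim follows.

*Step 5: conclusion.* By Step 4 and induction, $K_Y(X)$ is a homogeneous polynomial of degree $n-1$ in $X$. It is linear in $Y$. Euler's identity gives $nG(X)=K_X(X)$ when the spectrum is simple. This extends to all $X$, because in each frame both sides are polynomials in $x$. The induction is complete.

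The Hermitian operators on $H^{\otimes n}$ form the $n$th real tensor power of those on $H$. The symmetric multilinear form of $G$ therefore corresponds to exactly one permutation-invariant Hermitian $\rho$, which gives (2).

*Step 6: sharpness.* Let $2\le d\le n+1$, and let $\phi$ be the indicator function of one ray. For $X=u\,\mathrm{diag}(x)\,u^*$, put

$$G(X)=\Big(\frac{\operatorname{tr}X}{d}\Big)^n+\epsilon\,(\operatorname{tr}X)^{n-d+1}\sum_i\phi(u_i)\prod_{j\ne i}(x_i-x_j).$$

The $i$th summand vanishes unless $x_i$ is a simple eigenvalue, so $G$ is well defined. We have $G(\mathbf 1)=1$, and for small $\epsilon>0$ all coefficients are positive in all frames. Thus $G$ is a counting state. But $v\mapsto G(\Pi_v)$ is discontinuous, so $G$ is not a polynomial. ∎

## 3. A QUASI-SET-THEORETICAL PREDICATE FOR SPECIES OF PARTICLES

We now describe a kind of particle by the configurations it admits and by the states in which those configurations leave it.

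**Definition 2.** A structure $\langle P,H,\mathcal A,g,(G_{u,\nu})\rangle$ is a *species* if the following axioms hold.

**S1** $P$ is a quasi-set of indistinguishable $m$-atoms with $qc(P)=n\ge2$, and $H$ has finite dimension $d\ge n+2$.

**S2** $\mathcal A$ is a nonempty set of occupation vectors. For every frame $u$ and every $\nu\in\mathcal A$, $G_{u,\nu}$ is a counting state.

**S3** In the state $G_{u,\nu}$, a count in the frame $u$ gives $\nu$ with probability one.

**S4** If $\nu_i=0$, then in the state $G_{u,\nu}$ we have $\Pr(N_w\ge2)=o(\|w-u_i\|^2)$ as the unit vector $w$ tends to $u_i$.

**S5** $g$ is a positive function on $\mathcal A$, and $\sum_{\nu\in\mathcal A}g(\nu)G_{u,\nu}$ does not depend on $u$.

Axiom S1 requires two more states than particles. In S2, $\mathcal A$ lists the admissible configurations, and $G_{u,\nu}$ is the state prepared by finding $\nu$ in the frame $u$. We assume nothing about the shape of $\mathcal A$. Axiom S3 says that counting is repeatable.

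Axiom S4 excludes bound pairs. When an empty state is tilted by a small angle $\theta$, it may collect a particle with probability of order $\theta^2$. The axiom asks that collecting two be of smaller order.

Axiom S5 says that the statistical weights $g$ single out no basis. The counting of KSV gives every admissible configuration the same weight, so it is the case $g\equiv1$. We extend $g$ by zero outside $\mathcal A$.

By Theorem 1, every $G_{u,\nu}$ is a polynomial. The next two lemmas find its form.

**Lemma 1.** *Let $G$ be a counting state which is a polynomial, let $a$ be a unit vector, and put $Q=\mathbf 1-\Pi_a$. Suppose that $N_a=0$ with probability one, and that $\Pr(N_w\ge2)=o(\theta^2)$ as $\theta=\|w-a\|\to0$. Then $G(X)=G(QXQ)$ for all $X$.*

**Proof.** We use induction on $n$, the case $n=0$ being trivial. We first show that

$$\Pr(N_w\ge j)=o(\theta^j)\qquad(1\le j\le n). \tag{4}$$

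Comparing coefficients in $G(s\Pi_w+t\mathbf 1)=\mathbb E[(s+t)^{N_w}t^{n-N_w}]$ gives

$$\mathbb E\binom{N_w}{j}=\frac{D^{n-j}G(\Pi_w)}{(n-j)!}. \tag{5}$$

For $j=1$ this is a nonnegative Hermitian form in $w$ which vanishes at $a$, so it is $O(\theta^2)$. For $j=2$, (4) is the hypothesis.

Let $j\ge3$. The function $DG/n$ is the counting state obtained by deleting one particle at random. Deletion cannot increase a count, so this state satisfies the hypotheses of the lemma. By induction $DG$ depends only on $QXQ$, and hence so does $D^rG$ for every $r\ge1$. Since $\|Q\Pi_wQ\|\le\theta^2$, equation (5) gives

$$\Pr(N_w\ge j)\le\mathbb E\binom{N_w}{j-1}=O(\theta^{2j-2})=o(\theta^j).$$

This proves (4).

Now write $X=x\Pi_a+ba^*+ab^*+Z$, with $b\perp a$ and $Z=QZQ$. Expand

$$G(X)-G(QXQ)=\sum_s C_s(x,Z,b),$$

where $C_s$ is homogeneous of degree $s$ in the real coordinates of $b$. We have $C_0=0$, because $N_a=0$ with probability one.

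Suppose that some $C_s$ is nonzero, and take the least such $s\ge1$. Let $x^rC(Z,b)$ be its leading term in $x$, and put $j=r+s\le n$. Choose $Z$ and a unit vector $v\perp a$ with $C(Z,v)\ne0$. Put

$$V_\theta=e^{\theta(va^*-av^*)},\qquad w=V_\theta a,\qquad X_\theta=V_\theta(x\Pi_a+Z)V_\theta^*.$$

Here $\|w-a\|\sim\theta$, and the off-diagonal part of $X_\theta$ is $b=\theta(x-Z)v+O(\theta^2)$. The coefficient of $x^j$ in $G(X_\theta)-G(QX_\theta Q)$ is therefore

$$\theta^sC(Z,v)+O(\theta^{s+1}).$$

On the other hand, by (1) and (4), the coefficient of $x^j$ in $G(X_\theta)$ is $O(\Pr(N_w=j))=o(\theta^j)$. In $QX_\theta Q$ the variable $x$ occurs only in the term $xQ\Pi_wQ$, so the coefficient of $x^j$ in $G(QX_\theta Q)$ is $O(\theta^{2j})$. Since $j\ge s$, both are $o(\theta^s)$. This contradicts $C(Z,v)\ne0$. ∎

**Lemma 2.** *In a species, if $\Delta=u\,\mathrm{diag}(t)\,u^*$ with $t$ real, then $G_{u,\nu}(\Delta X\Delta)=t^{2\nu}G_{u,\nu}(X)$.*

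**Proof.** Write $G=G_{u,\nu}$. Choose $b$ with $\nu_b=0$, and put $Q=\mathbf 1-\Pi_{u_b}$. By Lemma 1, $G$ depends only on $QXQ$.

Let $\nu_a\ge1$ and $0<s<1$. Let $V$ be the rotation of the plane of $u_a,u_b$ with $Vu_a=su_a+\sqrt{1-s^2}\,u_b$. Let $\Delta_s$ multiply $u_a$ by $s$ and fix the other frame vectors. For $X=QXQ$ we have $QVXV^*Q=\Delta_sX\Delta_s$, so

$$G(\Delta_sX\Delta_s)=G(VXV^*).$$

The operator $VXV^*$ annihilates $Vu_b$. Hence only outcomes with no particle in $Vu_b$ contribute to (1). By S3 their total probability is

$$G(VQV^*)=G(\Delta_sQ\Delta_s)=s^{2\nu_a}.$$

It follows that $|G(\Delta_sX\Delta_s)|\le\|X\|^ns^{2\nu_a}$.

Expand $G$ in the matrix entries $X_{ij}$ relative to $u$. Letting $s\to0$ shows that the index $a$ occurs at least $2\nu_a$ times in each monomial, counting both row and column positions. This holds for every $a$. A monomial has $2n=\sum2\nu_a$ indices in all, so equality holds for every $a$. ∎

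For an occupation vector $\nu$, let $(i_1,\dots,i_n)$ be a list containing each index $i$ exactly $\nu_i$ times. Let $(j_1,\dots,j_n)$ be such a list for $\mu$. Given frames $u,w$, put

$$U_{ij}=\langle u_i,w_j\rangle,\qquad U[\nu,\mu]=(U_{i_kj_l})_{k,l=1}^n,\qquad m(\sigma)=\prod_kU_{i_kj_{\sigma(k)}}\quad(\sigma\in S_n).$$

Let $T(\mu,w\mid\nu,u)$ be the probability of finding $\mu$ in the frame $w$ when the state is $G_{u,\nu}$.

We write $h_k,e_k,p_k$ for the complete, elementary and power-sum symmetric polynomials, and $p_\sigma$ for the product of the $p_k$ over the cycle lengths of $\sigma$. Recall that $h_n=\frac1{n!}\sum_\sigma p_\sigma$ and $e_n=\frac1{n!}\sum_\sigma\operatorname{sgn}(\sigma)p_\sigma$ (Macdonald, 1995, Chapter I).

**Theorem 2.** *In a species, the polynomial $f(z)=\sum_\nu g(\nu)z^\nu$ is symmetric. Let $\chi$ be the unique class function on $S_n$ with $f=\frac1{n!}\sum_\sigma\chi(\sigma)p_\sigma$. Then, for $\nu\in\mathcal A$ and with matrix entries taken in the frame $u$,*

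$$g(\nu)\,G_{u,\nu}(X)=\frac1{\nu!}\sum_\sigma\chi(\sigma)\prod_kX_{i_ki_{\sigma(k)}}, \tag{6}$$

$$g(\nu)\,T(\mu,w\mid\nu,u)=\frac1{\nu!\,\mu!}\sum_{\sigma,\tau}\chi(\sigma^{-1}\tau)\,m(\sigma)\overline{m(\tau)}. \tag{7}$$

*For $\nu\notin\mathcal A$ the right-hand sides vanish identically.*

**Proof.** Let $F$ be the sum in S5. By S3, $F(u\,\mathrm{diag}(z)\,u^*)=f(z)$ for every frame. Reordering the frame shows that $f$ is symmetric. Since $d\ge n$, its expansion in power sums is unique.

Thus $F$ is $f$ evaluated on the eigenvalues. It extends to all complex matrices as

$$F(Z)=\frac1{n!}\sum_\sigma\chi(\sigma)\sum_{i_1,\dots,i_n}\prod_kZ_{i_ki_{\sigma(k)}}.$$

Work in the frame $u$, and let $Y=\mathrm{diag}(y)=\Delta^2$ with all $y_i>0$. By Lemma 2,

$$\sum_{\nu\in\mathcal A}g(\nu)\,y^\nu\,G_{u,\nu}(X)=F(\Delta X\Delta)=F(YX). \tag{8}$$

There are $n!/\nu!$ lists with occupation vector $\nu$. They contribute equally, because $\chi$ is a class function. Comparing coefficients of $y^\nu$ gives (6), and also the vanishing for $\nu\notin\mathcal A$.

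Now substitute $X_{ii'}=\sum_jU_{ij}x_j\overline{U_{i'j}}$. The coefficient of $x^\mu$ in (6) is

$$\frac1{\nu!\,\mu!}\sum_{\sigma,\pi}\chi(\sigma)\,m(\pi)\,\overline{m(\pi\sigma^{-1})},$$

which is (7) after a change of summation variables. ∎

Expressions like (7) are familiar within quantum mechanics, for partially distinguishable particles and for mixed exchange symmetries (Shchesnovich, 2015; Tichy and Mølmer, 2017). Here they follow from the axioms. We have not shown that $\chi$ is positive definite, and the next section does not assume it.

## 4. QUANTUM STATISTICS

We begin with an example. Take three particles, allow at most two in each state, and give all admissible configurations equal weight. This is a statistics of Gentile (1940), and nothing in a single frame rules it out.

Here $f=h_3-p_3$, so $\chi$ equals $-2$ on the 3-cycles and $1$ elsewhere. Put one particle in each of three states, and mix these states by $U_{ij}=\omega^{ij}/\sqrt3$, where $\omega=e^{2\pi i/3}$. Then $3^{3/2}m(\sigma)$ is $\omega^2$ for even $\sigma$ and $\omega$ for odd $\sigma$. By (7), the probability of again finding one particle in each state would be

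$$\tfrac1{27}\big(6-2\cdot12+9(\omega+\omega^2)\big)=-1.$$

So this species does not exist.

The general result needs only two of the weights,

$$g_1=g(1,1,\dots,1,0,\dots,0),\qquad g_2=g(2,1,\dots,1,0,\dots,0).$$

**Theorem 3.** *In every species, $g_1>0$ and $0\le g_2\le g_1$.*

**(F)** *If $g_2=0$, then $\mathcal A$ consists of all occupation vectors with entries $0$ and $1$, the weight $g$ is constant on $\mathcal A$, and*

$$T(\mu,w\mid\nu,u)=\big|\det U[\nu,\mu]\big|^2.$$

**(B)** *If $g_2=g_1$, then $\mathcal A$ consists of all occupation vectors, the weight $g$ is constant, and*

$$T(\mu,w\mid\nu,u)=\frac{\big|\operatorname{per}U[\nu,\mu]\big|^2}{\nu!\,\mu!}.$$

*In these two cases, the operator $\rho$ of the state $G_{u,\nu}$ is the projection on the normalized antisymmetrization, respectively symmetrization, of $u_{i_1}\otimes\dots\otimes u_{i_n}$.*

**Proof.** A polynomial in the matrix entries which vanishes on Hermitian matrices vanishes identically. If $g_1=0$, then (6) gives $\sum_\sigma\chi(\sigma)\prod_kX_{k\sigma(k)}=0$. The monomials are distinct, so $\chi=0$ and $f=0$. This contradicts S2, and so $g_1>0$.

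Let $\tau_0=(12)$. Taking $X=\mathbf 1$ in (6) gives

$$g_1=\chi(\mathrm{id}),\qquad 2g_2=\chi(\mathrm{id})+\chi(\tau_0).$$

Take $\mu=\nu=(1,\dots,1,0,\dots,0)$, and let $U$ act on the first two states by

$$U_0=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$

and fix the others. Then (7) equals $\frac12\big(\chi(\mathrm{id})-\chi(\tau_0)\big)=g_1-g_2$, which must be nonnegative. From now on we normalize $g_1=1$.

*Case (F).* The right-hand side of (6) vanishes for the list $(1,1,2,\dots,n-1)$. Two permutations give the same monomial in it exactly when they lie in the same double coset of $\{\mathrm{id},\tau_0\}$. Since $\chi$ is a class function, its sum over the double coset of $\sigma$ is a positive multiple of $\chi(\sigma)+\chi(\tau_0\sigma)$.

Hence $\chi(\tau_0\sigma)=-\chi(\sigma)$ for all $\sigma$. By conjugation the same holds for every transposition. So $\chi=\operatorname{sgn}$ and $f=e_n$.

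*Case (B).* Suppose that $g$ is not identically $1$. Among the occupation vectors with $g\ne1$, admissible or not, choose $\lambda$ with the largest number of nonzero entries. Write $g(\lambda)=1+\delta$, with $\delta\ne0$. Since $g_1=g_2=1$, either $\lambda$ has an entry $k\ge3$, or it has two entries equal to $2$.

We test $\lambda$ on a few states at a time. By (8), all coefficients of

$$F\big(\mathrm{diag}(y)\,U\,\mathrm{diag}(x)\,U^*\big) \tag{9}$$

as a polynomial in $x,y$ are nonnegative, for every unitary $U$. Let $U$ act only on a set $I$ of indices, and extract the coefficient of $\prod_{j\notin I}(x_jy_j)^{\lambda_j}$. The result is the expression (9) in the variables indexed by $I$, with $f$ replaced by

$$f_I=\text{the coefficient of }\prod_{j\notin I}z_j^{\lambda_j}\text{ in }f.$$

Its coefficients are again nonnegative.

*(i) $\lambda$ has two entries equal to $2$.* Let $I$ consist of these two indices and two empty ones. Number them so that $\{1,2\}$ and $\{3,4\}$ each contain one occupied index. By the choice of $\lambda$, the part of $f_I$ of degree two in each pair is

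$$h_2(z_1,z_2)\,h_2(z_3,z_4)+\delta\,p_2(z_1,z_2)\,p_2(z_3,z_4).$$

Let $U$ act separately on the two pairs, so that the coefficients of each product factorize. For a single pair, with variables numbered $1,2$, the relevant coefficients in (9) are as follows.

| Matrix on the pair | Monomial | From $h_2$ | From $p_2$ |
|---|---|---|---|
| $U_0$ | $x_1x_2y_1y_2$ | $0$ | $-1$ |
| $\mathbf 1$ | $x_1^2y_1^2$ | $1$ | $1$ |

The first row follows from $\operatorname{per}U_0=0$, $|\det U_0|=1$ and $p_2=h_2-e_2$. Using the first row on both pairs gives the coefficient $\delta$. Using the first row on one pair and the second row on the other gives $-\delta$. Both must be nonnegative, so $\delta=0$, a contradiction.

*(ii) $\lambda$ has an entry $k\ge3$.* There are at least $d-(n-k+1)\ge k+1$ empty indices. Let $I$ consist of $k$ of them and the index of this entry, numbered $1,\dots,k+1$. By the choice of $\lambda$, we have $f_I=h_k+\delta p_k$. Its class function is $1+\delta k$ on the $k$-cycles and $1$ elsewhere.

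Compute the coefficient of $y_2\cdots y_{k+1}\,x_1\cdots x_k$ as in (7). For every real orthogonal matrix $U$ of order $k+1$, we obtain

$$\Big(\sum_{\sigma\in S_k}m(\sigma)\Big)^2+\delta k\sum_{\sigma^{-1}\tau\text{ a }k\text{-cycle}}m(\sigma)m(\tau)\ge0,\qquad m(\sigma)=\prod_{i=1}^kU_{i+1,\sigma(i)}. \tag{10}$$

The same inequality holds with $U$ replaced by any real lower triangular matrix $L$ with unit diagonal. To see this, let $W=\log L$, which is strictly lower triangular, and let $\Delta=\mathrm{diag}(\epsilon,\epsilon^2,\dots,\epsilon^{k+1})$. The matrix

$$U_\epsilon=\exp\big(\Delta W\Delta^{-1}-\Delta^{-1}W^{\mathsf T}\Delta\big)$$

is orthogonal, and

$$\Delta^{-1}U_\epsilon\Delta=\exp\big(W-\Delta^{-2}W^{\mathsf T}\Delta^2\big)\longrightarrow L\qquad(\epsilon\to0).$$

Passing from $U_\epsilon$ to $\Delta^{-1}U_\epsilon\Delta$ multiplies every $m(\sigma)$ by the same factor $\epsilon^{-k}$. So (10) passes to the limit.

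For real $s$, take the entries of $L$ below the diagonal to be

$$L_{i+1,i}=1\ \ (1\le i\le k),\qquad L_{31}=-1-s,\qquad L_{k+1,1}=s,$$

and zero otherwise. Column $1$ can be matched only with row $2$, $3$ or $k+1$, and that choice determines the rest of the permutation. The only terms that can be nonzero are thus

$$m(\mathrm{id})=1,\qquad m\big((12)\big)=-1-s,\qquad m(c)=s,\quad\text{where }c=(1\,2\cdots k).$$

They sum to zero. Moreover, $(12)$ is not a $k$-cycle, and $(12)c$ has a fixed point. So only the pair $\{\mathrm{id},c\}$ contributes to the second sum in (10), which becomes $2\delta ks\ge0$. Taking $s=\pm1$ gives $\delta=0$, again a contradiction.

Hence $g\equiv1$, $f=h_n$ and $\chi\equiv1$.

In both cases, (7) is now the stated formula. Formula (6) equals $\langle\psi,X^{\otimes n}\psi\rangle$ for the stated vector $\psi$, and the uniqueness in Theorem 1 identifies $\rho$. ∎

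Both cases occur. Define $G_{u,\nu}(X)=\langle\psi,X^{\otimes n}\psi\rangle$ with these vectors $\psi$. Axioms S2 and S3 are clear, and the sum in S5 is $e_n$ or $h_n$ of the eigenvalues of $X$. If $\nu_i=0$, then $G_{u,\nu}$ does not involve row or column $i$. So (5) gives $\mathbb E\binom{N_w}2=O(\|w-u_i\|^4)$, which implies S4.

With equal weights, $g_2$ can only be $0$ or $1$. We obtain the following answer to the problem of KSV.

**Corollary (the Bose–Fermi alternative and Pauli's principle).** *For given $P$ and $H$, there are exactly two species with $g\equiv1$, namely bosons and fermions. If such a species forbids even one occupation vector, then its admissible configurations are exactly those with $qc(P_i)\le1$ for all $i$.*

The distributions now follow as usual. The number of admissible ways of placing $r$ particles in a bin of $k$ states is

$$\binom{k+r-1}{r}\qquad\text{or}\qquad\binom kr,$$

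and no third formula is possible.

Fix finitely many orthonormal states with energies $\varepsilon_i$. For each $n$, regard them as part of a space of dimension at least $n+2$ which carries a species with $g\equiv1$. Suppose that admissibility is unaffected by adding one particle in an empty state. Then $g_2$ is the same for all $n$, and so is the alternative. Weighting the configurations of the given states by $\prod_ie^{-(\alpha+\beta\varepsilon_i)\nu_i}$ gives

$$Z=\prod_i\big(1\mp e^{-\alpha-\beta\varepsilon_i}\big)^{\mp1},\qquad\langle\nu_i\rangle=\frac1{e^{\alpha+\beta\varepsilon_i}\mp1}.$$

The upper signs give the Bose–Einstein distribution, for which $\alpha+\beta\varepsilon_i>0$ is required. The lower signs give the Fermi–Dirac distribution.

## 5. THE HELIUM ATOM

KSV represented an excited helium atom by a quasi-relation with one electron in the ground orbital and one in an excited orbital. They left open in what sense this object plays the role of a wave function. Like them, we neglect the repulsion between the electrons.

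Let $n=2$ and $d\ge4$, let $u_1,u_2$ be the two occupied states, and put $\gamma=g_2/g_1$. By (6),

$$G(X)=X_{11}X_{22}+(2\gamma-1)|X_{12}|^2.$$

The operator of Theorem 1 is therefore

$$\rho=\gamma\,\Pi_{\phi_+}+(1-\gamma)\,\Pi_{\phi_-},\qquad\phi_\pm=\frac{u_1\otimes u_2\pm u_2\otimes u_1}{\sqrt2}.$$

If $H$ includes spin, the weights are equal and double occupation is excluded. Then $\gamma=0$, and the quasi-relation determines the Slater vector $\phi_-$ up to a phase.

If $H$ contains only the orbitals and spin goes unobserved, four configurations correspond to two different orbitals, and one corresponds to a doubly occupied orbital. Then $\gamma=1/4$. We recover the symmetric and antisymmetric spatial wave functions in the singlet-to-triplet ratio $1:3$, from counting alone.

Finally, when a one-particle evolution $V_t$ carries the frame $u$ to $V_tu$, formula (6) shows that $\rho$ evolves by conjugation with $V_t\otimes V_t$.

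## 6. FINAL REMARKS AND FURTHER PROBLEMS

1. Axiom S4 cannot be omitted. Allow up to three particles per state, and write $\nu=\alpha+2\beta$, where $\alpha,\beta$ have entries $0$ and $1$. Let $G_{u,\nu}(X)$ be the principal minor of $X$ indexed by $\alpha$ times the principal minor of $X^2$ indexed by $\beta$. This describes single fermions together with bound pairs that behave as fermions. The sum over $\nu$ is $\sum_{a+2b=n}e_a(X)e_b(X^2)$, so all the other axioms hold with $g\equiv1$. For $n\ge4$ the resulting statistics is neither Bose–Einstein nor Fermi–Dirac.

2. Equality of the weights cannot be omitted from the Corollary. The choice $G_{u,\nu}(X)=\prod_iX_{ii}^{\nu_i}$ with $g(\nu)=n!/\nu!$ is a species, that of Maxwell and Boltzmann, and has $g_2/g_1=1/2$. Theorem 2 determines every species from its weights. We have not determined which weights occur when $0<g_2<g_1$.

3. The operator in Theorem 1 need not be positive. For a unit vector $a$, the counting state $G(X)=\langle a,X^2a\rangle$ has $N_a=2$ with certainty. A positive $\rho$ with this property would give $\langle a,Xa\rangle^2$ instead. In Theorem 3, positivity is a conclusion. It concerns states prepared by counting, and their mixtures.

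4. The bound $d\ge n+2$ is exact for Theorem 1. Some bound is also needed for Theorem 3. When $d=n-1\ge2$, the states $X_{ii}\det X$ satisfy S2–S5 with equal weights, and they describe neither bosons nor fermions. The cases $d=n$ and $d=n+1$ of that theorem remain open.

5. Our axioms do not mention spatial rotations. They show that exclusion, if present at all with equal weights, must take Pauli's form. They do not say which spins it applies to.
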